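\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ap}{\mathsf{a}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\weyl}{\mathsf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\kcr}{K^{\mathrm{cross}}}
\newcommand{\hsa}{\mathcal{A}^{\mathrm{hs}}}
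\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{A short construction of the half-space Airy line ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dimitrov and Yang that, for every real boundary parameter, there is a non-intersecting line ensemble on $[0,\infty)$ which has the crossover Pfaffian kernel and, after a parabolic shift, the half-space Brownian Gibbs property. We obtain it from Dyson Brownian motion started from a tilted Laguerre orthogonal ensemble. This model has the Gibbs property exactly, and its tightness follows from convexity. No couplings, acceptance probability bounds or steepest descent estimates are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

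A growth model in the Kardar--Parisi--Zhang class that is confined to a half-space feels its boundary even in the scaling limit. This was found by Baik and Rains \cite{BR01} for symmetrized last passage percolation. The multi-point limits in the critical window were computed in \cite{SI04, BBCS, BBNV}. They are Pfaffian and depend on one boundary parameter $\varpi\in\R$. Half-space Gibbsian line ensembles were introduced in \cite{BCD}, and Dimitrov and Yang \cite{DY} proved that the limiting Pfaffian formulas describe such an ensemble. The {\bf purpose of this paper is to give a short and self-contained proof of their theorem}.

\subsection{The half-space Airy line ensembles and earlier work}\label{S1.1}

The Airy line ensemble was built by Corwin and Hammond \cite{CH} as an edge limit of avoiding Brownian bridges. Its half-space analogue $\hsa$ is a sequence of ordered random curves on $[0,\infty)$. After a parabola is subtracted and time is reversed, these curves behave like avoiding Brownian motions whose drifts alternate in sign.

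The construction in \cite{DY} starts from the Pfaffian Schur process of \cite{BR05}, a system of interlacing geometric random walks, and has three main parts. The correlation kernel is analyzed by steepest descent. The limiting point processes are shown to have infinitely many atoms, by carrying this property back from the Airy point process at time infinity. Finally, tightness and the Gibbs property are derived from a monotone coupling, a Koml\'os--Major--Tusn\'ady coupling, lower bounds on acceptance probabilities, and an earlier tightness theory for interlacing walks in the full space.

We know of no other proof of the theorem. It is an input to the construction of the pinned ensemble $\varpi=\infty$ in \cite{DSY} and to the concentration estimates of \cite{HY}. The half-space directed landscape was constructed in \cite{DZ} by a different route, and for $\varpi=0$ the half-space Airy sheet was coupled to the ensemble of \cite{DY} in \cite{Syed}.

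\subsection{Main result}\label{S1.2}

We first recall the kernel.

\begin{definition}\label{def:contours}
For $c\in\R$ and $\varphi\in(0,\pi)$, the contour $\cC_c^{\varphi}$ consists of the two rays $c+e^{\pm\im\varphi}[0,\infty)$, traversed upwards. In all contour integrals we write $\mathsf{d}z=dz/(2\pi\im)$.
\end{definition}

\begin{definition}\label{def:kcr}
Fix $\varpi\in\R$. Put $\ap_i=|\varpi|+3i$, $\ee_{t,x}(z)=\exp\big((z-t)^3/3-x(z-t)\big)$, and
\begin{gather*}
\kappa_{11}(z,w)=\frac{(z-w)(z+\varpi)(w+\varpi)}{zw(z+w)},\qquad
\kappa_{12}(z,w)=\frac{(z+w)(z+\varpi)}{2z(z-w)(w+\varpi)},\\
\kappa_{22}(z,w)=\frac{z-w}{4(z+w)(z+\varpi)(w+\varpi)},\qquad
\sigma(w)=\frac{w}{2(w^2-\varpi^2)}.
\end{gather*}
For $s,t\ge0$ and $x,y\in\R$, the {\em crossover kernel} $\kcr(s,x;t,y)$ is the $2\times2$ matrix with entries
\begin{align*}
\kcr_{11}&=\int_{\cC^{\pi/3}_{\ap_1}}\!\dd z\int_{\cC^{\pi/3}_{\ap_3}}\!\dd w\;\kappa_{11}(z,w)\,\ee_{s,x}(z)\,\ee_{t,y}(w),\\
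\kcr_{12}&=\int_{\cC^{\pi/3}_{\ap_3}}\!\dd z\int_{\cC^{2\pi/3}_{\ap_1}}\!\dd w\;\kappa_{12}(z,w)\frac{\ee_{s,x}(z)}{\ee_{t,y}(w)}
-\frac{\one\{s<t\}}{\sqrt{4\pi(t-s)}}\,e^{\frac{(t-s)^3}{12}-\frac{(t-s)(x+y)}{2}-\frac{(x-y)^2}{4(t-s)}},\\
\kcr_{22}&=\int_{\cC^{2\pi/3}_{-\ap_2}}\!\dd z\int_{\cC^{2\pi/3}_{-\ap_2}}\!\dd w\;\frac{\kappa_{22}(z,w)}{\ee_{s,x}(z)\,\ee_{t,y}(w)}+R(s,x;t,y),
\end{align*}
and $\kcr_{21}(s,x;t,y)=-\kcr_{12}(t,y;s,x)$. The function $R$ satisfies $R(s,x;t,y)=-R(t,y;s,x)$, vanishes if $y-t^2=x-s^2$, and for $y-t^2>x-s^2$ equals
\begin{equation}\label{eq:R}
\begin{split}
\int_{\cC^{2\pi/3}_{\ap_1}}\frac{\mathsf{d}z}{4(z-\varpi)\,\ee_{s,x}(z)\,\ee_{t,y}(-\varpi)}
&-\int_{\cC^{2\pi/3}_{-\ap_2}}\frac{\mathsf{d}w}{4(w-\varpi)\,\ee_{s,x}(-\varpi)\,\ee_{t,y}(w)}\\
&+\one\{s+t>0\}\int_{\cC^{2\pi/3}_{-\ap_2}}\frac{\sigma(w)\dd w}{\ee_{s,x}(-w)\,\ee_{t,y}(w)}.
\end{split}
\end{equation}
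\end{definition}

\begin{remark}\label{rem:misprint}
This is \cite[Definition 1.2]{DY}, with the variables of the double integrals shifted by $s$ and $t$ and with one misprint corrected. There \eqref{eq:R} is imposed for $x-s^2>y-t^2$, while the kernel actually derived in \cite[Lemma 6.4]{DY} has the inequality used above. The choice matters only when $s=t=0$. In that case the printed inequality makes the two-point function negative somewhere, see Remark \ref{rem:sign}.
\end{remark}

The following is \cite[Theorem 1.4]{DY}. A {\em line ensemble} on $[0,\infty)$ is a random element of $C(\mathbb N\times[0,\infty))$, with the topology of locally uniform convergence. The other terms are recalled in Definitions \ref{def:gibbs} and \ref{def:pfaffian}.

\begin{theorem}\label{thm:main}
For every $\varpi\in\R$ there is a line ensemble $\hsa=\{\hsa_i\}_{i\ge1}$ on $[0,\infty)$ such that:
\begin{enumerate}
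\item Almost surely $\hsa_i(t)>\hsa_{i+1}(t)$ for all $i\ge1$ and $t\ge0$.
\item For every finite $\sS\subset[0,\infty)$, the points $(s,\hsa_i(s))$, $s\in\sS$, $i\ge1$, form a Pfaffian point process with kernel $\kcr$. The reference measure is the product of the counting measure on $\sS$ and the Lebesgue measure.
\item The ensemble $\cL_i(t)=2^{-1/2}(\hsa_i(t)-t^2)$ has the half-space Brownian Gibbs property with parameters $\mu_i=(-1)^i\sqrt2\,\varpi$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{DY} also shows that Pfaffian Schur processes converge to $\hsa$. That statement is not part of the theorem, and we do not reprove it.
\end{remark}

\subsection{Ideas behind the proof and paper outline}\label{S1.3}

The first idea is to use a finite model that already has the Gibbs property. Drifts of reversed Brownian motions amount to an exponential tilt of the positions at time $0$. So we tilt the Laguerre orthogonal ensemble by the alternating sum of its points and run Dyson Brownian motion from it. The tilted ensemble and its correlations were studied by Forrester and Rains \cite{FR}, and Dyson Brownian motion from orthogonal ensembles appears in \cite{FNH, Katori}. In Section \ref{S2} we define the model and check, as in \cite{CH} and \cite{DY}, that the Gibbs property survives weak limits.

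The second idea, in Section \ref{S3}, is that the law of the model is log-concave, and that this can replace the resampling arguments for tightness. We use three facts.
\begin{enumerate}
\item[I.] The centered increments of each curve have fourth moments no larger than Brownian ones. This use of log-concavity is due to Wu \cite{Wu}.
\item[II.] The mean of the sum of the top $k$ curves is concave in time, because raising these curves cannot create an intersection. The same argument bounds its slope at the origin.
\item[III.] A log-concave variable that is bounded with probability at least $\delta$ is bounded in $L^1$. Log-concavity was used in a similar way by Huang and Yang \cite{HY} to improve tail bounds for the pinned ensemble.
\end{enumerate}
By III, the $k$-th curve cannot escape to $-\infty$ once some bounded interval holds more than $k$ points on average. By II, it is enough to find such an interval at large times. Looking at large times is an idea of \cite{DY}, but here only the one-point function is involved. Section \ref{S4} deduces Theorem \ref{thm:main} in this way from the convergence of the correlation functions.

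That convergence is proved in Section \ref{S5}. The kernel of the model is a double contour integral built from $e^{-v^2z}(\frac{v+z}{v-z})^N$. We integrate over circles on which the second factor has constant modulus, so that a Gaussian bound on the integrand can be read off directly.

No result of \cite{DY}, or of the later work based on it, is used. Apart from textbook probability, we rely on the formulas of Karlin--McGregor, Andr\'eief and de Bruijn and the inequalities of Pr\'ekopa and Brascamp--Lieb. Each is stated where it is first needed.

\section{Half-space line ensembles}\label{S2}

Section \ref{S2.1} recalls the Gibbs property and shows that the resampling it describes is continuous. Section \ref{S2.2} introduces the finite model. From now on $\varpi$ is fixed and $\mu_i=(-1)^i\sqrt2\,\varpi$.

\subsection{The half-space Brownian Gibbs property}\label{S2.1}

Fix $k\ge1$ and $b>0$, and let $O_{k,b}$ be the open set of $\ell\in C(\mathbb N\times[0,\infty))$ with $\ell_1(b)>\dots>\ell_{k+1}(b)$. Let $B_1,\dots,B_k$ be independent standard Brownian motions. For $\ell\in O_{k,b}$ put
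\[
\ell^B_i(t)=\ell_i(b)+B_i(b-t)+\mu_i(b-t)\quad\text{for } i\le k,\ t\in[0,b],
\]
and $\ell_i^B(t)=\ell_i(t)$ for all other $(i,t)$. The event
\[
\mathsf{Av}(\ell)=\{\ell^B_1>\dots>\ell^B_{k+1}\text{ on }[0,b]\}
\]
has positive probability, since Wiener measure charges every non-empty open set of paths started at $0$. Let $\Pi_{k,b}(\ell,\cdot)$ be the law of $\ell^B$ conditioned on $\mathsf{Av}(\ell)$.

\begin{definition}\label{def:gibbs}
A line ensemble $\cL$ has the {\em half-space Brownian Gibbs property} with parameters $\mu_i$ if it is almost surely non-intersecting and the following holds for all $k\ge1$ and $b>0$. Given the values $\cL_i(t)$ with $i>k$ or $t\ge b$, the conditional law of $\cL$ is $\Pi_{k,b}(\cL,\cdot)$.
\end{definition}

This is \cite[Definition 2.7]{DY}: the top $k$ curves on $[0,b]$ are reverse Brownian motions with drifts $\mu_i$, conditioned to avoid each other and $\cL_{k+1}$.

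\begin{lemma}\label{lem:feller}
If $G$ is a bounded continuous function on $C(\mathbb N\times[0,\infty))$, then $\Pi_{k,b}G(\ell)=\E[G(\ell^B)\mid\mathsf{Av}(\ell)]$ is continuous on $O_{k,b}$.
\end{lemma}

\begin{proof}
The event $\mathsf{Av}(\ell)$ says that $d_i=\min_{[0,b]}(\ell_i^B-\ell^B_{i+1})>0$ for all $i\le k$. Both $d_i$ and $G(\ell^B)$ are continuous in $\ell$. By bounded convergence it suffices to show that $\P(d_i=0)=0$. On $[0,b]$ write $B_i(u)=\beta(u)+\xi u$, where $\beta$ is a Brownian bridge and $\xi$ is an independent Gaussian, and condition on everything except $\xi$. If $d_i=0$ for some value of $\xi$, then $d_i>0$ for all larger values, because $\ell_i(b)>\ell_{i+1}(b)$. So at most one value of $\xi$ gives $d_i=0$.
\end{proof}

\subsection{The finite model}\label{S2.2}

Throughout, $N$ is even and large enough that $v=(2N)^{1/3}>|\varpi|$. Let $\weyl=\{x\in\R^N:x_1>\dots>x_N\}$. Let $P_t$ be the heat semigroup with kernel $p_t(x,y)=(4\pi t)^{-1/2}e^{-(x-y)^2/4t}$, so that $P_te^{zx}=e^{tz^2+zx}$. Put $\phi_i(x)=x^{N-i}e^{-vx}$ for $1\le i\le N$, and let $V$ be the span of these functions. For $x\in\weyl$ define
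\[
\tau(x)=\one\{x_N>-v^2\}\,e^{-\varpi(x_1-x_2+x_3-\dots-x_N)},\qquad
h(x)=\det[\phi_i(x_j)]=\prod_{i<j}(x_i-x_j)\prod_ie^{-vx_i},
\]
and set $\tau=h=0$ outside $\weyl$. As $v>|\varpi|$, the integral $Z=\int\tau h$ is finite and positive.

\begin{definition}\label{def:model}
Let $\mathbb B_T$ be the $\sigma$-finite law on $C([0,T],\R^N)$ of $N$ independent Brownian motions with semigroup $P_t$, started from Lebesgue measure. We let $X^N=(X^N_1,\dots,X^N_N)$ be the continuous process on $[0,\infty)$ whose restriction to each $[0,T]$ has the $\mathbb B_T$-density
\begin{equation}\label{eq:density}
D_T(X)=Z^{-1}e^{-Nv^2T}\,\tau(X(0))\,\one\{X(t)\in\weyl\text{ for all }t\le T\}\,h(X(T)).
\end{equation}
\end{definition}

To see that this makes sense, recall two formulas. By Karlin--McGregor \cite{KM}, the Brownian motions killed on leaving $\weyl$ have transition density $\det[p_t(x_i,y_j)]$. By Andr\'eief \cite{And}, if all products $f_ig_j$ are integrable, then
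\begin{equation}\label{eq:andreief}
\int_\weyl\det[f_i(y_j)]\det[g_i(y_j)]\,dy=\det\Big[\int_\R f_ig_j\Big].
\end{equation}
Now $P_t$ acts on $V$ by a triangular matrix with diagonal entries $e^{v^2t}$. Hence $\int_\weyl\det[p_t(x_i,y_j)]h(y)\,dy=e^{Nv^2t}h(x)$ on $\weyl$, and the $D_T$ are consistent probability densities. The process $X^N$ is Dyson Brownian motion with drift $-2v$, started from the density $\tau h/Z$. To view it as a line ensemble we set $X^N_i=X^N_N$ for $i>N$.

\begin{lemma}\label{lem:gibbs}
For $k<N$ and $b>0$, the law of $\cL^N=2^{-1/2}X^N$ is invariant under $\Pi_{k,b}$.
\end{lemma}

\begin{proof}
Take any $T>b$. The measure $\mathbb B_T$ is invariant under time reversal. So under $\mathbb B_T$, given the paths on $[b,T]$, the processes $B_i(u)=\cL_i^N(b-u)-\cL^N_i(b)$ are independent standard Brownian motions on $[0,b]$. The density \eqref{eq:density} depends on $B_1,\dots,B_k$ only through the indicator of $\cL^N_1>\dots>\cL^N_{k+1}$ on $[0,b]$ and the factor $\exp\sum_{i\le k}\mu_iB_i(b)$. By the Cameron--Martin formula, this factor gives $B_i$ the drift $\mu_i$.
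\end{proof}

\section{Estimates for the finite model}\label{S3}

We now prove facts I--III of Section \ref{S1.3}. The fluctuations of the curves are treated in Section \ref{S3.1} and their means in Section \ref{S3.2}.

\subsection{Log-concavity}\label{S3.1}

A function $f\ge0$ on $\R^n$ is {\em log-concave} if $\log f$ is concave, with the value $-\infty$ allowed. Products and pointwise limits of such functions are log-concave. We use two classical results.
\begin{itemize}
\item Pr\'ekopa \cite{Pre}: integrating a log-concave function over some of its variables gives a log-concave function of the others.
\item Brascamp--Lieb \cite[Theorem 5.1]{BL}: if a real random variable $\xi$ has density $e^{-x^2/2c}f(x)$ with $c>0$ and $f$ log-concave, then $\E|\xi-\E\xi|^4\le3c^2$.
\end{itemize}

\begin{lemma}\label{lem:logconcave}
Each $X_i^N(t)$ has a log-concave density, and so has finite moments. The centered curves $\bar X_i^N(t)=X_i^N(t)-\E X_i^N(t)$ satisfy
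\begin{equation}\label{eq:fourth}
\E\big|\bar X_i^N(t)-\bar X_i^N(s)\big|^4\le12(t-s)^2\qquad\text{for }0\le s<t.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_t(x,y)$ be the probability that independent Brownian bridges from $x$ to $y$ in time $t$ stay in $\weyl$. The probability that all their consecutive gaps are at least $\delta$ at finitely many given times is log-concave in $(x,y)$, by Pr\'ekopa's theorem. Letting the times become dense and then $\delta\downarrow0$ shows that $\pi_t$ is log-concave.

For $0=t_0<\dots<t_m$, the density of $(X^N(t_0),\dots,X^N(t_m))$ is proportional to
\[
\tau(x^0)\,h(x^m)\prod_{j=1}^m\Big(\pi_{t_j-t_{j-1}}(x^{j-1},x^j)\prod_{i=1}^Np_{t_j-t_{j-1}}(x_i^{j-1},x_i^j)\Big).
\]
Every factor is log-concave, so Pr\'ekopa's theorem gives the first claim. Now let $s,t$ be the last two times, and use $d=x_i^m-x_i^{m-1}$ as a coordinate in place of $x_i^m$. One factor is a multiple of $e^{-d^2/4(t-s)}$. The product of the others, integrated over the remaining coordinates, is log-concave in $d$. The Brascamp--Lieb inequality with $c=2(t-s)$ gives \eqref{eq:fourth}.
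\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:escape}
If $\xi$ has a log-concave density $f$ and $\P(|\xi|\le L)\ge\delta>0$, then $\E|\xi|\le40L/\delta$.
\end{lemma}

\begin{proof}
Pick $x_0\in[-L,L]$ with $f(x_0)\ge\delta/(2L)$, and put $l=e/f(x_0)$. Then $f(x_0\pm l)\le f(x_0)/e$, since otherwise $f>1/l$ on an interval of length $l$. By log-concavity, $f(x_0\pm u)\le f(x_0)e^{-u/l}$ for $u\ge l$. Hence $\E|\xi-x_0|\le l+2f(x_0)l^2=(1+2e)l\le39L/\delta$.
\end{proof}

\subsection{Concavity of the means}\label{S3.2}

\begin{lemma}\label{lem:concave}
For $k\le N$, the function $m_k^N(t)=\sum_{i\le k}\E X_i^N(t)-2|\varpi|t$ is concave and non-increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be continuous and piecewise linear on $[0,T]$, with $\eta(T)=0$. Let $X^\eta$ be the path $X$ with $\eta$ added to its first $k$ coordinates. This shift preserves the ordering and the constraint $x_N>-v^2$, and it does not move $X(T)$. Therefore $D_T(X^\eta)\ge e^{-|\varpi|\eta(0)}D_T(X)$. Put
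\[
Y(X)=\frac12\sum_{i\le k}\int_0^T\eta'\,dX_i+\frac k4\int_0^T(\eta')^2\,dt,
\]
where the integrals against $dX_i$ are finite sums of increments. The Cameron--Martin formula, the translation invariance of Lebesgue measure and Jensen's inequality give
\[
1=\int D_T(X^\eta)e^{-Y(X)}\,d\mathbb B_T\ge e^{-|\varpi|\eta(0)}\,\E e^{-Y(X^N)}\ge e^{-|\varpi|\eta(0)-\E Y(X^N)}.
\]
As $\eta(0)=-\int\eta'\,dt$, this says that $\int\eta'\,dm_k^N+\frac k2\int(\eta')^2\,dt\ge0$. Replacing $\eta$ by $\delta\eta$ and letting $\delta\downarrow0$, we get $\int\eta'\,dm^N_k\ge0$.

If $\eta$ equals $1$ on $[0,s]$ and falls linearly to $0$ at $T=t$, this reads $m_k^N(t)\le m_k^N(s)$. If $\eta$ is the tent function on $[r,t]$ with peak at $s$, it says that the chord slope of $m_k^N$ over $[r,s]$ is at least that over $[s,t]$.
\end{proof}

\section{Construction of the limit}\label{S4}

Section \ref{S4.1} states the two facts that we need about correlation functions. Section \ref{S4.2} derives Theorem \ref{thm:main} from them.

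\subsection{Correlation functions}\label{S4.1}

\begin{definition}\label{def:pfaffian}
Let $\sS$ be finite, and equip $E=\sS\times\R$ with the product of counting and Lebesgue measure. A locally finite random family of points $(\xi_\alpha)$ in $E$ has {\em correlation functions} $\rho_n$ if
\begin{equation}\label{eq:corr}
\E\sum_{\alpha_1,\dots,\alpha_n\text{ distinct}}F(\xi_{\alpha_1},\dots,\xi_{\alpha_n})=\int_{E^n}F\rho_n
\end{equation}
for all $n\ge1$ and all continuous compactly supported $F$ (and then for all Borel $F\ge0$). It is a {\em Pfaffian point process} with $2\times2$ matrix kernel $K$ if one can take $\rho_n(u_1,\dots,u_n)=\Pf[K(u_i,u_j)]_{i,j=1}^n$.
\end{definition}

Write $\cA_i^N(t)=X^N_i(t)+t^2$. The next two statements are proved in Sections \ref{S5.3} and \ref{S5.4}.

\begin{proposition}\label{prop:corr}
Fix a finite $\sS\subset[0,\infty)$. For large $N$, the points $(s,\cA_i^N(s))$, $s\in\sS$, $i\le N$, have correlation functions $\rho_n^N$ with the following properties.
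\begin{enumerate}
\item For each $n$, the $\rho_n^N$ are bounded on compact sets uniformly in $N$, and they converge almost everywhere to $\Pf[\kcr(u_i,u_j)]_{i,j=1}^n$.
\item $\rho_1^N(s,x)\le Ce^{-x}$ for $s\in\sS$ and $x\ge0$, with $C$ independent of $N$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:many}
For each $k$ there is a bounded interval $I$ with $\int_I\kcr_{12}(t,x;t,x)\,dx>k$ for all large $t$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}\label{S4.2}

The first two steps show that $\cA^N$ is tight, and the last two show that any subsequential limit has the required properties. All bounds are for large $N$ and are uniform in $N$.

\medskip
\noindent{\bf Step 1.} Fix $k\ge1$ and $T_0>0$. By Lemma \ref{lem:many} and Proposition \ref{prop:corr}(1), there are $T\ge T_0+1$ and a bounded interval $I$ such that $\nu=\#\{i\le N:\cA_i^N(T)\in I\}$ satisfies $\E\nu\ge k$ and $\E\nu^2\le C$. Then
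\[
1\le\E[\nu\,\one\{\nu\ge k\}]\le\big(C\,\P(\nu\ge k)\big)^{1/2}.
\]
By Proposition \ref{prop:corr}(2) we can choose $L$ with $I\subset[-L,L]$ and $\P(\cA_1^N(T)>L)\le1/(2C)$. With probability at least $1/(2C)$, all of $\cA_1^N(T),\dots,\cA_k^N(T)$ then lie in $[-L,L]$. Lemmas \ref{lem:logconcave} and \ref{lem:escape} show that $\E|X_i^N(T)|$ is bounded for $i\le k$.

\medskip
\noindent{\bf Step 2.} By Step 1, \eqref{eq:fourth} and Kolmogorov's criterion, the centered curves $\bar X_k^N$ are tight in $C([0,T])$. We turn to the means. For $j\le k$, Step 1 bounds $m_j^N(T)$ from below, and Proposition \ref{prop:corr}(2) bounds $m_j^N(0)\le j\,\E X_1^N(0)$ from above. By Lemma \ref{lem:concave}, the values of $m_j^N$ on $[0,T]$ lie between these two numbers, and its chord slopes on $[0,T-1]$ lie between $m_j^N(T)-m_j^N(0)$ and $0$. So the functions $\E X_k^N(\cdot)$ are uniformly bounded and uniformly Lipschitz on $[0,T_0]$. Hence $X_k^N$ is tight in $C([0,T_0])$.

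Since $k$ and $T_0$ were arbitrary, $\cA^N$ is tight in $C(\mathbb N\times[0,\infty))$. Let $\hsa$ be a subsequential limit. Its curves are weakly ordered. By Skorohod's theorem we may assume that $\cA^N\to\hsa$ almost surely along the subsequence.

\medskip
\noindent{\bf Step 3.} We prove (2). By Fatou's lemma and Proposition \ref{prop:corr}, for $s\in\sS$ and every $L$,
\[
\E\,\#\{i:\hsa_i(s)>-L\}\le\liminf_N\int_{-L}^\infty\rho_1^N(s,x)\,dx<\infty.
\]
So almost surely $\hsa_i(s)\to-\infty$ as $i\to\infty$. Fix $F\in C_c(E^n)$. As the curves are ordered, almost surely there is an $i_0$ such that, for all large $N$, only the curves $i\le i_0$ contribute to the sum in \eqref{eq:corr} for $\cA^N$. These sums therefore converge almost surely to the sum for $\hsa$. They are bounded in $L^2$, because $\rho_1^N,\dots,\rho_{2n}^N$ are locally bounded. So their expectations converge, and Proposition \ref{prop:corr}(1) gives (2).

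\medskip
\noindent{\bf Step 4.} We prove (1) and (3). Fix $k$ and $b$. By (2) with $\sS=\{b\}$ and $n=2$, the expected number of pairs $i\ne j$ with $\hsa_i(b)=\hsa_j(b)$ is an integral over a null set. Thus $\cL\in O_{k,b}$ almost surely. For bounded continuous $G$, Lemmas \ref{lem:gibbs} and \ref{lem:feller} now give
\[
\E\,G(\cL)=\lim_N\E\,G(\cL^N)=\lim_N\E\,\Pi_{k,b}G(\cL^N)=\E\,\Pi_{k,b}G(\cL).
\]
So $\cL$ has the same law as an ensemble $\cL'$ drawn from $\Pi_{k,b}(\cL,\cdot)$. The kernel $\Pi_{k,b}$ depends only on the values with $i>k$ or $t\ge b$, and it leaves them unchanged. Hence $\cL'$ has the conditional law required in Definition \ref{def:gibbs}. By construction it also satisfies $\cL'_1>\dots>\cL'_{k+1}$ on $[0,b]$. Both properties pass to $\cL$. Taking all $k,b\in\mathbb N$ in the second one gives (1), and then (3) follows. \qed

\section{Asymptotic analysis of the correlation kernel}\label{S5}

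Section \ref{S5.1} shows that $X^N$ is Pfaffian, and Section \ref{S5.2} writes its kernel as a contour integral. Sections \ref{S5.3} and \ref{S5.4} prove Proposition \ref{prop:corr} and Lemma \ref{lem:many}. We fix $\sS=\{s_1<\dots<s_m\}\subset[0,\infty)$ and $E=\sS\times\R$.

\subsection{Pfaffian structure}\label{S5.1}

Define
\[
\epsilon(x,y)=\tfrac14\sgn(y-x)e^{-\varpi|x-y|},\qquad\epsilon^N(x,y)=\epsilon(x,y)\one\{x,y>-v^2\},
\]
\[
\psi_i(y)=\int\phi_i(x)\epsilon^N(x,y)\,dx,\qquad A_{ij}=\iint\phi_i(x)\epsilon^N(x,y)\phi_j(y)\,dx\,dy.
\]
These integrals, and those in the next proof, converge absolutely because $v>|\varpi|$. Recall that $P_t$ is invertible on $V$. On $E$ we define two row vectors and two kernels:
\begin{gather*}
\Phi(t,x)=\big(P_t^{-1}\phi_i(x)\big)_{i\le N},\qquad\Psi(t,x)=\big(P_t\psi_i(x)\big)_{i\le N},\\
H(s,x;t,y)=\one\{s<t\}p_{t-s}(x,y),\qquad Q^N(s,x;t,y)=(P_s\otimes P_t)\epsilon^N(x,y).
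\end{gather*}

The next lemma is a continuous case of the Pfaffian Eynard--Mehta theorem of \cite{BR05}; see \cite{Rains} for a single time. We include a proof, by the generating function method of \cite{TW}.

\begin{lemma}\label{lem:EM}
The matrix $A$ is invertible, and the points $(s,X_i^N(s))$, $s\in\sS$, $i\le N$, form a Pfaffian point process with kernel
\[
K^N(u,u')=\begin{bmatrix}\Phi(u)\\ \Psi(u)\end{bmatrix}A^{-1}\begin{bmatrix}\Phi(u')\\ \Psi(u')\end{bmatrix}^{\top}+\begin{bmatrix}0&-H(u,u')\\H(u',u)&Q^N(u,u')\end{bmatrix}.
\]
\end{lemma}

\begin{proof}
A skew-symmetric matrix with entries $a_ib_j$ above the diagonal has Pfaffian $a_1b_2a_3b_4\cdots$. This follows by induction, since in the expansion along the first row the terms after the first cancel in pairs. Hence $\tau(x)=(-4)^{N/2}\Pf[\epsilon^N(x_i,x_j)]$ on $\weyl$, and de Bruijn's formula \cite{dB} takes the form
\begin{equation}\label{eq:debruijn}
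\int_\weyl\tau(x)\det[f_i(x_j)]\,dx=(-4)^{N/2}\Pf\Big[\iint f_i(x)\epsilon^N(x,y)f_j(y)\,dx\,dy\Big].
\end{equation}
In particular $(-4)^{N/2}\Pf A=Z\ne0$.

Let $f\in C_c(E)$, write $f^{(j)}=f(s_j,\cdot)$, and put
\[
\phi_i^f=P_{s_1}(1+f^{(1)})P_{s_2-s_1}(1+f^{(2)})\cdots P_{s_m-s_{m-1}}(1+f^{(m)})P_{s_m}^{-1}\phi_i.
\]
Let $A^f$ be the matrix $A$ formed with $\phi_i^f$ in place of $\phi_i$. The Karlin--McGregor formula, \eqref{eq:andreief} and \eqref{eq:debruijn} give
\begin{equation}\label{eq:gen}
\E\prod_{s\in\sS}\prod_{i\le N}\big(1+f(s,X_i^N(s))\big)=\frac{\Pf A^f}{\Pf A}.
\end{equation}
Let $F=f+fHf+fHfHf+\cdots$, a finite sum of operators on functions on $E$. Expanding the product gives $\phi_i^f=\phi_i+\sum_{s\in\sS}P_s[(F\Phi_i)(s,\cdot)]$. Therefore
\begin{equation}\label{eq:Af}
A^f=A+\Psi^\top F\Phi-\Phi^\top F^\top\Psi+\Phi^\top F^\top Q^NF\Phi,
\end{equation}
where the products include integration over $E$. So the right side of \eqref{eq:gen} is a finite sum
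\[
\sum_{n\ge0}\frac1{n!}\int_{E^n}\varrho_n(u_1,\dots,u_n)\prod_{i}f(u_i)\,du_i,
\]
where $\varrho_n$ is symmetric and is a polynomial in the values of $\Phi,\Psi,H,Q^N$ at the $u_i$. Comparing terms of degree $n$ in $f$ and polarizing shows that $\varrho_n$ is the $n$-th correlation function.

The expansion of $\Pf A^f$ from \eqref{eq:Af} is purely algebraic. It remains valid when the measure $f(u)\,du$ is replaced by $\sum_{i\le n}c_i\delta_{u_i}$, and then $\varrho_n(u_1,\dots,u_n)$ is the coefficient of $c_1\cdots c_n$ in $\Pf A^f/\Pf A$. Now $\Phi,\Psi$ are $n\times N$ matrices, $H,Q^N$ are $n\times n$ matrices, and $F^{-1}=\operatorname{diag}(c_i^{-1})-H$. Put
\[
U=\begin{bmatrix}\Phi\\ \Psi\end{bmatrix},\qquad
M=\begin{bmatrix}0&F^{-1}\\-(F^{-1})^\top&Q^N\end{bmatrix},\qquad\text{so that}\qquad
M^{-1}=\begin{bmatrix}F^\top Q^NF&-F^\top\\F&0\end{bmatrix}.
\]
Then $A^f=A+U^\top M^{-1}U$, and $\det M=(c_1\cdots c_n)^{-2}$ because $H$ is strictly triangular when the $u_i$ are ordered by time. The identity $\det(1+XY)=\det(1+YX)$ gives $\det A^f/\det A=\det(M+UA^{-1}U^\top)/\det M$. Interleaving the two blocks of rows and of columns, we conclude that
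\[
\frac{\Pf A^f}{\Pf A}=c_1\cdots c_n\,\Pf\Big[K^N(u_i,u_j)+\frac{\delta_{ij}}{c_i}\begin{bmatrix}0&1\\-1&0\end{bmatrix}\Big]_{i,j=1}^n.
\]
Indeed, the two sides are polynomials in the $c_i$ with equal squares and constant term $1$. The coefficient of $c_1\cdots c_n$ on the right is $\Pf[K^N(u_i,u_j)]$.
\end{proof}

\subsection{Contour integral formula}\label{S5.2}

Put $a=|\varpi|+3+s_m$ and assume $v>a$. We use three circles:
\begin{itemize}
\item $\Gamma_+$ has diameter $[a,v^2/a]$ and is oriented clockwise;
\item $\Gamma_-$ has diameter $[-v^2/a,-a]$ and is oriented counterclockwise;
\item $\Gamma_0$ has center $-\varpi$ and radius $1$, and is oriented counterclockwise.
\end{itemize}
Thus $\Gamma_\pm$ surrounds $\pm v$, and $\int_{\Gamma_+}f(z)\dd z=\int_{\Gamma_-}f(-z)\dd z$. Set
\[
\Sigma_{11}=\Gamma_+\times\Gamma_+,\qquad\Sigma_{12}=\Gamma_+\times(\Gamma_-\cup\Gamma_0),\qquad\Sigma_{22}=\big(\Gamma_-\times(\Gamma_-\cup\Gamma_0)\big)\cup(\Gamma_0\times\Gamma_-).
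\]
Finally, let $r(z)=\big(\frac{v+z}{v-z}\big)^N$ and $g(z)=e^{-v^2z}r(z)$, so that $r(-z)=1/r(z)$ and $g(-z)=1/g(z)$. Define
\[
e_1^N(t,x;z)=g(z)e^{-tz^2-xz},\qquad e_2^N(t,x;z)=g(-z)\,P_t\big[y\mapsto e^{yz}\one\{y>-v^2\}\big](x).
\]

\begin{lemma}\label{lem:contour}
We have $K^N_{11}=I^N_{11}$, $K^N_{12}=I^N_{12}-H$ and $K^N_{22}=I^N_{22}+Q^N$, where
\[
I^N_{ij}(s,x;t,y)=\iint_{\Sigma_{ij}}\kappa_{ij}(z,w)\,e_i^N(s,x;z)\,e_j^N(t,y;w)\dd z\dd w.
\]
\end{lemma}

\begin{proof}
It is enough to treat $s=t=0$, since the general case follows by applying $P_s^{\pm1}$ in $x$ and $P_t^{\pm1}$ in $y$. We translate space by $v^2$, which preserves $V$. This moves the cutoff from $-v^2$ to $0$ and replaces $g$ by $r$. Write $I_{ij}(x,y)$ for the resulting integrals, and $\phi,\psi$ for the translated row vectors $(\phi_i),(\psi_i)$. We must show that
\begin{equation}\label{eq:goal}
I_{11}=\phi A^{-1}\phi^\top,\qquad I_{12}=\phi A^{-1}\psi^\top,\qquad I_{22}=\psi A^{-1}\psi^\top.
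\end{equation}

\noindent{\bf Step 1.} We show that
\begin{equation}\label{eq:ladder}
\int_0^\infty I_{11}(x,u)\epsilon(u,y)\,du=I_{12}(x,y),\qquad\int_0^\infty I_{12}(u,y)\epsilon(u,x)\,du=I_{22}(x,y),
\end{equation}
for $y>0$ and for $x,y>0$, respectively. This reduces \eqref{eq:goal} to its first identity, as both sides of the other two vanish outside these ranges. For $w\in\Gamma_+$ and $y>0$, direct integration gives
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-wu}\epsilon(u,y)\,du=\sigma(-w)e^{-wy}+\frac{e^{-\varpi y}}{4(w-\varpi)}.
\end{equation}
We insert this in the left sides of \eqref{eq:ladder}. Since
\[
\kappa_{11}(z,-w)\sigma(w)=\kappa_{12}(z,w),\qquad\kappa_{12}(-z,w)\sigma(z)=\kappa_{22}(z,w),
\]
the first term of \eqref{eq:laplace} produces the part $\Gamma_+\times\Gamma_-$ of $I_{12}$ and the part $\Gamma_-\times(\Gamma_-\cup\Gamma_0)$ of $I_{22}$.

For the second term we use that, for $-\zeta$ outside $\Gamma_+$,
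\begin{equation}\label{eq:J}
\int_{\Gamma_+}\frac{(\zeta-u)(u+\varpi)}{u(\zeta+u)(u-\varpi)}\,r(u)\dd u=2\,\frac{\zeta-\varpi}{\zeta+\varpi}\,\big(r(\varpi)-r(-\zeta)\big).
\end{equation}
Indeed, the left side is the sum of the residues outside $\Gamma_+$. Those at $0$ and $\infty$ are $-1$ and $(-1)^N=1$, and those at $\varpi$ and $-\zeta$ give the right side. Coinciding poles are covered by continuity. By \eqref{eq:J} with $\zeta=z$ and with $\zeta=-w$, the second term of \eqref{eq:laplace} contributes to the two left sides of \eqref{eq:ladder}
\[
e^{-\varpi y}\int_{\Gamma_+}\frac{z-\varpi}{2z}\big(r(\varpi)r(z)-1\big)e^{-xz}\dd z
\quad\text{and}\quad
-e^{-\varpi x}\int_{\Gamma_-\cup\Gamma_0}\frac{r(\varpi)r(-w)-1}{4(w-\varpi)}\,e^{yw}\dd w.
\]
The last integrand has its only pole at $-v$, so $\Gamma_0$ can be dropped. Both terms $-1$ then integrate to zero. What is left are the parts $\Gamma_+\times\Gamma_0$ of $I_{12}$ and $\Gamma_0\times\Gamma_-$ of $I_{22}$, because
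\begin{equation}\label{eq:res}
\operatorname*{Res}_{w=-\varpi}\kappa_{12}(z,w)=\frac{z-\varpi}{2z},\qquad\operatorname*{Res}_{z=-\varpi}\kappa_{22}(z,w)=-\frac1{4(w-\varpi)}.
\end{equation}

\noindent{\bf Step 2.} Inside $\Gamma_+$, the integrand of $I_{11}$ has in each variable only the pole of $r$ at $v$, of order $N$. So $I_{11}=\phi\,C\phi^\top$ for some matrix $C$. For $\zeta$ near $v$,
\[
\int_0^\infty I_{12}(x,y)e^{-\zeta y}\,dy=\int_{\Gamma_+}\dd z\;r(z)e^{-xz}\int_{\Gamma_-\cup\Gamma_0}\frac{\kappa_{12}(z,w)\dd w}{r(w)(\zeta-w)}.
\]
The inner integrand is rational and $O(w^{-2})$, and its poles outside $\Gamma_-\cup\Gamma_0$ are $z$ and $\zeta$. So the inner integral equals $\frac1{r(z)(\zeta-z)}+\frac{\kappa_{12}(z,\zeta)}{r(\zeta)}$, and
\[
\int_0^\infty I_{12}(x,y)e^{-\zeta y}\,dy=e^{-\zeta x}+O\big((\zeta-v)^N\big).
\]
Differentiating up to $N-1$ times at $\zeta=v$ shows that $I_{12}$ acts as the identity on $V$. By \eqref{eq:ladder} it acts by the matrix $CA$. Hence $C=A^{-1}$.
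\end{proof}

\subsection{Proof of Proposition \ref{prop:corr}}\label{S5.3}

We first take the limit of $K^N$ and then match it with $\kcr$.

\medskip
\noindent{\bf Step 1.} Since $v^3=2N$, Taylor expansion gives $g(z)\to e^{z^3/3}$ locally uniformly. The circle $\Gamma_+$ is a circle of Apollonius for the points $\pm v$, so $|r|$ is constant on it. Its points also satisfy $|z-a|^2=(v^2/a-a)(\Real z-a)$. Therefore
\[
|g(z)|=g(a)e^{-v^2(\Real z-a)}\le g(a)e^{-a|z-a|^2}\qquad\text{for }z\in\Gamma_+.
\]
Moreover $|e_2^N(t,x;z)|\le|g(-z)|e^{t|z|^2+x\Real z}$. As $a\ge s_m+3$, we obtain for $t\in\sS$ and $x\in\R$
\begin{equation}\label{eq:dom}
|e_1^N(t,x;z)|\le Ce^{-|z|^2-x\Real z}\ \text{ on }\Gamma_+,\qquad|e_2^N(t,x;z)|\le Ce^{-|z|^2+x\Real z}\ \text{ on }\Gamma_-\cup\Gamma_0,
\end{equation}
with $C$ independent of $N$ and $x$. On $\Sigma_{ij}$ the denominator of $\kappa_{ij}$ has modulus at least $1$. Also $|\epsilon^N|\le|\epsilon|$. So $K^N$ is bounded on compact sets, uniformly in $N$, which gives the bound in part (1). Part (2) follows from \eqref{eq:dom} as well, since $\rho_1^N(t,x+t^2)=I^N_{12}(t,x;t,x)$ and $\Real(z-w)\ge2$ on $\Sigma_{12}$.

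Parametrize $\Gamma_\pm$ by signed arc length from $\pm a$. As $N\to\infty$ these circles tend to the lines $\pm a+\im\R$, oriented upwards. By \eqref{eq:dom} and dominated convergence, $K^N$ converges pointwise. The limit $K^\infty$ is given by the formulas of Lemma \ref{lem:contour}, with these lines in place of $\Gamma_\pm$, and with $e_1^N$, $e_2^N$, $Q^N$ replaced by
\[
e_1(t,x;z)=e^{z^3/3-tz^2-xz},\qquad e_2=1/e_1,\qquad Q=(P_s\otimes P_t)\epsilon.
\]

\noindent{\bf Step 2.} Put $\gamma_{t,x}=e^{tx-t^3/3}$ and $\Delta_{t,x}=\operatorname{diag}(\gamma_{t,x},1/\gamma_{t,x})$. We claim that
\begin{equation}\label{eq:match}
\Delta_{s,x}\,K^\infty(s,x-s^2;t,y-t^2)\,\Delta_{t,y}=\kcr(s,x;t,y),
\end{equation}
except possibly on the null set where $s\ne t$ and $x-s^2=y-t^2$. As $\det\Delta_{t,x}=1$, these factors do not change the Pfaffians, so \eqref{eq:match} completes the proof.

We have $\gamma_{t,x}e_1(t,x-t^2;z)=\ee_{t,x}(z)$, so the double integrals on the two sides have the same integrands. Expanding the square shows that $-\gamma_{s,x}\gamma_{t,y}^{-1}H(s,x-s^2;t,y-t^2)$ is the last term of $\kcr_{12}$. Since $a>s_m$, the function $\ee_{t,x}$ has Gaussian decay between $a+\im\R$ and $\cC_a^{\pi/3}$, and so does $1/\ee_{t,x}$ between $-a+\im\R$ and $\cC_{-a}^{2\pi/3}$. We may thus bend the lines into wedges, and then slide the wedges to their places in Definition \ref{def:kcr}. The only pole met is $w=-\varpi$ in the $12$ entry, where $\cC_{-a}^{2\pi/3}$ and $\Gamma_0$ merge into $\cC_{\ap_1}^{2\pi/3}$. This matches the entries $11$, $12$ and $21$, and the double integral in $\kcr_{22}$.

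By \eqref{eq:res} and skew-symmetry, the parts $\Gamma_-\times\Gamma_0$ and $\Gamma_0\times\Gamma_-$ of $\Sigma_{22}$ give the first two terms of \eqref{eq:R}, less the residue of the first term at $z=\varpi$. Put $\theta=s+t$ and $u=(y-t^2)-(x-s^2)$, and note that $\ee_{s,x}(-w)\,\ee_{t,y}(w)=\gamma_{s,x}\gamma_{t,y}\,e^{-\theta w^2-uw}$. By skew-symmetry, it remains to check for $u>0$ that
\begin{equation}\label{eq:Q}
Q(s,x-s^2;t,y-t^2)=\tfrac14e^{\theta\varpi^2-\varpi u}+\one\{\theta>0\}\int_{\cC_{-\ap_2}^{2\pi/3}}\sigma(w)e^{\theta w^2+uw}\dd w.
\end{equation}
The left side is $P_\theta[\epsilon(0,\cdot)](u)$, and for $u\ne0$
\[
\epsilon(0,u)=\tfrac14e^{-\varpi u}+\chi(u),\qquad\chi(u)=-\tfrac12\cosh(\varpi u)\one\{u<0\}.
\]
This gives \eqref{eq:Q} for $\theta=0$ and $u>0$. For $\Real w<-|\varpi|$ we have $\int_\R\chi(u)e^{-wu}\,du=\sigma(w)$, and $P_\theta$ multiplies this transform by $e^{\theta w^2}$. For $\theta>0$, Fourier inversion on $-\ap_2+\im\R$, followed by bending the line, gives \eqref{eq:Q} for all real $u$. \qed

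\begin{remark}\label{rem:sign}
We can now justify Remark \ref{rem:misprint}. For $s+t>0$, \eqref{eq:Q} holds for all $u$, so the direction of the inequality in Definition \ref{def:kcr} is irrelevant. For $s=t=0$ and $y\downarrow x$, the entry $\kcr_{22}$ tends to $\frac14$ with our inequality and to $-\frac14$ with the opposite one. The two-point function is accordingly
\[
\mp\tfrac14c(x)(y-x)+O\big((y-x)^2\big),\qquad c(x)=\partial_y\kcr_{11}(0,x;0,y)\big|_{y=x}.
\]
Differentiating under the integral gives $c'=(q')^2-qq''$ for $q(x)=\Ai(x)+\varpi\int_x^\infty\Ai$. The function $q$ is analytic and not a multiple of an exponential, so $c\not\equiv0$. Thus at most one of the two choices gives a non-negative two-point function, and by Proposition \ref{prop:corr} ours does.
\end{remark}

\subsection{Proof of Lemma \ref{lem:many}}\label{S5.4}

For $t>\ap_3$ we can move the $z$ and $w$ contours of $\kcr_{12}(t,x;t,x)$ to $t+1+\im\R$ and $t-1+\im\R$ without crossing a pole. On these lines $|\ee_{t,x}(z)/\ee_{t,x}(w)|=e^{2/3-2x-(\Imag z)^2-(\Imag w)^2}$, and
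\[
\kappa_{12}(z,w)=\frac1{z-w}+\frac{z-\varpi}{2z(w+\varpi)}=\int_0^\infty e^{-u(z-w)}\,du+O(1/t)
\]
uniformly in $z$ and $w$. Since $\Ai(x)=\int_{1+\im\R}e^{z^3/3-xz}\dd z$, we get $\kcr_{12}(t,x;t,x)\to\int_x^\infty\Ai(u)^2\,du$ as $t\to\infty$, locally uniformly in $x$. The limit is positive and decreasing, so its integral over $I=[-L,0]$ exceeds $k$ when $L$ is large. \qed

\end{document}
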